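\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\om}{\Omega}
\newcommand{\ga}{\Gamma}
\newcommand{\gat}{\Gamma_{t}}
\newcommand{\gan}{\Gamma_{n}}
\newcommand{\rt}{\mathbb{R}^{3}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\RM}{\mathbb{RM}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bH}{\boldsymbol{\mathsf{H}}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Div}{Div}
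\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\symGrad}{symGrad}
\DeclareMathOperator{\RR}{RotRot^{\top}}

\title[The Elasticity Complex with Mixed Boundary Conditions]
{The Elasticity Complex with Mixed Boundary Conditions:\\
Compactness without Regular Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{elasticity complex, Hilbert complexes, compact embeddings,
mixed boundary conditions}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pauly and Schomburg on the compactness,
and hence closedness, of the elasticity complex under mixed boundary conditions
on a bounded strong Lipschitz domain. Two algebraic identities, applied to test
fields, reduce it to Korn's inequality and to Weck's selection theorem for vector
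fields, which we prove by reflection. No regular potentials or regular
decompositions are used. The equality of weak and strong boundary conditions
and the compact embeddings of higher Sobolev order are included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the \emph{elasticity complex}
\[
\sL^{2}(\om)\xrightarrow{\ \A_{0}=\symGrad\ }
\sL^{2}_{\Sy}(\om)\xrightarrow{\ \A_{1}=\RR\ }
\sL^{2}_{\Sy}(\om)\xrightarrow{\ \A_{2}=\Div\ }\sL^{2}(\om)
\]
on a bounded strong Lipschitz domain $\om\subset\rt$, with boundary conditions
on a part $\gat$ of the boundary. The main theorem of Pauly and Schomburg in
\cite{PS2} says that this Hilbert complex is \emph{compact}. Its core is the
compactness of
\begin{equation}\label{cpt}
D(\A_{1})\cap D(\A_{0}^{*})\incl\sL^{2}_{\Sy}(\om).
\end{equation}
Their proof starts from the higher order regular potentials of \cite{PZ},
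transfers them to mixed boundary conditions on extendable domains, and glues
the resulting regular decompositions. Since $D(\A_{1})$ is not stable under
cut-off functions, its decomposition takes two rounds of gluing and an
auxiliary scale of Sobolev spaces.

We avoid this construction. For a symmetric test field $S$ and $X:=\spn x$,
the fields $M_{1}:=(\Rot S)^{\top}$ and $M_{2}:=S+XM_{1}$ satisfy
\[
\Rot M_{1}=\A_{1}S,\qquad\Rot M_{2}=X\A_{1}S.
\]
Inserting the Helmholtz decompositions of their six rows into
$S=\sym(M_{2}-XM_{1})$ gives
\begin{equation}\label{idea}
S-\mathcal{K}\A_{1}S\in R(\A_{0})+\mathcal{F},\qquad
\mathcal{K}\text{ compact},\quad\dim\mathcal{F}<\infty.
\end{equation}
The graph norm of $S$ controls neither $M_{1}$ nor $M_{2}$, but no such control
is needed. The space in \eqref{idea} is closed by Korn's inequality, so
\eqref{idea} extends to $D(\A_{1})$, and \eqref{cpt} follows. Once the ranges
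are known to be closed, duality reduces the equality of weak and strong
boundary conditions for $\RR$ to the kernel, where it is a matter of gluing
rigid motions.

Theorems \ref{theo:cpt}, \ref{theo:complex}, and \ref{theo:high} below are
\cite[Theorems 3.12, 3.14, 3.19, 3.21]{PS2}, under the same hypotheses.
Helmholtz decompositions, Friedrichs/Poincar\'e estimates, and compact inverses
for the $\sL^{2}$-complex are abstract consequences, cf.~\cite[Section 2]{PS1}.
The regular decompositions themselves, and the further applications of them in
\cite{PS2}, are not reproved. We rely only on classical facts about Sobolev
spaces, chiefly those in Section \ref{sec:tools}, and on no result of
\cite{PS1,PS2,PZ}.

The selection theorem for vector fields goes back to Weck \cite{W}; for mixed
boundary conditions see \cite{J,BPS}. Our proof of it combines Picard's use of
bi-Lipschitz charts \cite{P}, recently revisited in \cite{LSW}, with the
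familiar reflection at a right-angled edge and the Fourier proof of the
div-curl lemma of Murat and Tartar \cite{Mu}. For empty or full boundary
conditions, \eqref{cpt} is due to Pauly and Zulehner \cite{PZ} and to Arnold and
Hu \cite{AH}, in both cases through regular potentials. The fields $M_{1}$,
$M_{2}$ are those of the Ces\`aro--Volterra formula and of the BGG resolution
\cite{E}. The closest precursors of \eqref{idea} are \cite{CHS,CH}, where the BGG
construction turns Poincar\'e operators of the de Rham complex, on smooth fields
or on Sobolev scales, into Poincar\'e operators for elasticity. Row-wise
Helmholtz decompositions were combined with Korn's inequality in \cite{NPW}.
Our point is that the $\sL^{2}$-theory of $\rot$ already suffices.

\section{Preliminaries}

Throughout, $(\om,\gat)$ is a \emph{bounded strong Lipschitz pair}, as in
\cite{BPS,PS2}. That is, $\om\subset\rt$ is a bounded domain with boundary
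$\ga\supset\gat$, and near each point of $\ga$, after a rotation,
\begin{equation}\label{graph}
\om=\{x_{3}>f(x_{1},x_{2})\},\qquad
\gat=\{x\in\ga:x_{1}<g(x_{2})\}
\end{equation}
with globally defined Lipschitz functions $f$ and $g$. (Away from the interface
$g$ is a suitable constant.) We put $\gan:=\ga\setminus\ol{\gat}$. Either part
may be empty. The hypothesis is symmetric in $\gat$ and $\gan$, so the two may
be interchanged in every result.

\subsection{Operators and Sobolev Spaces}

Domain, kernel, and range are denoted by $D$, $N$, and $R$, and
$\scp{\,\cdot\,}{\,\cdot\,}$ is the inner product of $\sL^{2}(\om)$. The index
$\Sy$ marks symmetric tensor fields. $\Grad$, $\Rot$, and $\Div$ act on rows,
$\RR S:=\Rot\big((\Rot S)^{\top}\big)$, and $(\spn a)b:=a\times b$. Let
\[
G_{t}:=\rt\setminus\ol{\gan},\qquad G_{n}:=\rt\setminus\ol{\gat}.
\]
The test space $\sC^{\infty}_{\gat}(\om)$ consists of the restrictions to $\om$
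of fields in $\sC^{\infty}_{c}(G_{n})$. Its closure in $\sH^{k}(\om)$ is
$\sH^{k}_{\gat}(\om)$. We write $\wt{u}$ for the extension of $u$ by zero.

Let $\D$ be one of $\rot$, $\dive$, $\symGrad$, $\RR$, $\Div$, the last two
acting on symmetric fields. Its formal adjoint $\D'$ is $\rot$, $-\grad$,
$-\Div$, $\RR$, $-\symGrad$, respectively. There are two closed realisations
$\D_{\gat}\subset\D^{w}_{\gat}$ in $\sL^{2}(\om)$.
\begin{itemize}
\item
The \emph{strong} one, $\D_{\gat}$, is the closure of $\D$ on
$\sC^{\infty}_{\gat}(\om)$. Its domain is $\sH_{\gat}(\D,\om)$.
\item
The \emph{weak} one is $\D^{w}_{\gat}:=(\D'_{\gan})^{*}$. Its domain is
$\bH_{\gat}(\D,\om)$.
\end{itemize}
All domains carry graph norms. Spelled out, $u\in\bH_{\gat}(\D,\om)$ means that
$u,\D u\in\sL^{2}(\om)$ and
\begin{equation}\label{weak}
\D\wt{u}=\wt{\D u}\quad\text{as distributions on }G_{t}.
\end{equation}
The complex properties pass from test fields to the strong operators, e.g.,
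$R(\symGrad_{\gat})\subset N(\RR_{\gat})$.

A weight is \emph{admissible} if it is a symmetric and positive topological
isomorphism of $\sL^{2}_{\Sy}(\om)$. We fix two such weights $\eps$ and $\mu$.
The space $\sL^{2}_{\Sy,\eps}(\om)$ carries the equivalent inner product
$\scp{\eps\,\cdot\,}{\,\cdot\,}$.

\subsection{Classical Tools}\label{sec:tools}

Besides Rellich's theorem we use the following facts.
\begin{itemize}
\item[\bf(T1)]
\emph{Korn's inequality}, see \cite{ACGK}. If $v$ is a vector distribution on a
bounded strong Lipschitz domain and $\symGrad v\in\sL^{2}$, then $v\in\sH^{1}$
and $|v|_{\sH^{1}}\leq c\,(|v|_{\sL^{2}}+|\symGrad v|_{\sL^{2}})$. In particular,
$D(\symGrad_{\gat})=\sH^{1}_{\gat}(\om)$. On a connected open set, the kernel of
$\symGrad$ is the space $\RM$ of rigid motions.
\item[\bf(T2)]
\emph{Poincar\'e's lemma}, see \cite{Ma}. On a simply connected open set, every
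irrotational vector distribution is the gradient of a distribution.
\item[\bf(T3)]
\emph{Change of variables}, see \cite{P,BPS}. Let $\Phi$ be a bi-Lipschitz map
between open sets whose Jacobian $J$ has determinant $1$. Composition with
$\Phi$ preserves $\sH^{1}$. For $E\in\sL^{2}$ with $\rot E\in\sL^{2}$,
respectively $\dive E\in\sL^{2}$,
\[
\rot\big(J^{\top}(E\circ\Phi)\big)=J^{-1}\big((\rot E)\circ\Phi\big),\qquad
\dive\big(J^{-1}(E\circ\Phi)\big)=(\dive E)\circ\Phi.
\]
\item[\bf(T4)]
\emph{Closed ranges}. Let $\A$ be a closed operator between Hilbert spaces for
which $D(\A)\cap N(\A)^{\bot}$ is compactly embedded. Then $|x|\leq c|\A x|$ on
this space, by the usual argument by contradiction. Hence $R(\A)$ is closed
and the inverse $R(\A)\to N(\A)^{\bot}$ is compact.
\end{itemize}
By Rellich's theorem, (T1), and (T4), the spaces $\grad\sH^{1}_{\gat}(\om)$ and
$\symGrad\sH^{1}_{\gat}(\om)$ are closed in $\sL^{2}(\om)$.

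\subsection{Wedge Charts}

We use charts in which the interface is a right-angled edge. In the coordinates
\eqref{graph} define $x=\Phi(y)$ by
\[
x_{2}:=-y_{3},\qquad
x_{1}:=g(x_{2})+y_{1}-y_{2},\qquad
x_{3}:=f(x_{1},x_{2})+\min\{y_{1},y_{2}\}.
\]
This is a piecewise linear bijection followed by two shears. It is bi-Lipschitz
on $\rt$ and has Jacobian determinant $1$. Let $B$ be a small ball centred at
the preimage of the given boundary point. For $y\in B$ we have
\begin{equation}\label{wedge}
\Phi(y)\in\om\Leftrightarrow y_{1},y_{2}>0,\qquad
\Phi(y)\in\gat\Leftrightarrow y_{1}=0<y_{2},\qquad
\Phi(y)\in\gan\Leftrightarrow y_{2}=0<y_{1}.
\end{equation}
At an interior point, a translation $\Phi$ achieves the same. In particular,
\begin{equation}\label{halves}
\Phi\big(B\cap\{y_{2}>0\}\big)\subset G_{t},\qquad
\Phi\big(B\cap\{y_{1}>0\}\big)\subset G_{n}.
\end{equation}
We cover $\ol{\om}$ by finitely many such sets $U_{\ell}=\Phi_{\ell}(B_{\ell})$
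and fix $\varphi_{\ell}\in\sC^{\infty}_{c}(U_{\ell})$ with
$\sum_{\ell}\varphi_{\ell}=1$ near $\ol{\om}$.

\subsection{Vector Fields}

\begin{lem}[Weck's selection theorem]\label{lem:weck}
The embedding
$\bH_{\gat}(\rot,\om)\cap\bH_{\gan}(\dive,\om)\incl\sL^{2}(\om)$ is compact.
\end{lem}

\begin{proof}
Let $(E_{j})$ be a weak null sequence in this space. We show $E_{j}\to0$ in
$\sL^{2}(\om)$. By \eqref{weak} and the product rule we may replace $E_{j}$ by
$\varphi_{\ell}E_{j}$. With $\Phi=\Phi_{\ell}$ put
\[
e_{j}:=J^{\top}(\wt{E}_{j}\circ\Phi),\qquad
d_{j}:=J^{-1}(\wt{E}_{j}\circ\Phi).
\]
Both fields vanish outside the wedge $\{y_{1},y_{2}>0\}$. By \eqref{weak},
\eqref{halves}, and (T3), they form weak null sequences in
$\sH(\rot,\{y_{2}>0\})$ and $\sH(\dive,\{y_{1}>0\})$, respectively.
Let $R_{i}$ be the reflection $y_{i}\mapsto-y_{i}$, and set
\[
a_{j}:=e_{j}+R_{2}(e_{j}\circ R_{2}),\qquad
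b_{j}:=d_{j}-R_{1}(d_{j}\circ R_{1}).
\]
The tangential part of $a_{j}$ is even across $y_{2}=0$, and the normal part of
$b_{j}$ is even across $y_{1}=0$. Hence $(a_{j})$ and $(b_{j})$ are weak null
sequences in $\sH(\rot,\rt)$ and $\sH(\dive,\rt)$, supported in a fixed ball.
Since $a_{j}=0$ for $y_{1}<0$ and $b_{j}=0$ for $y_{2}<0$, Plancherel's theorem
gives
\[
|E_{j}|_{\sL^{2}(\om)}^{2}
=\int_{\rt}e_{j}\cdot d_{j}
=\int_{\rt}a_{j}\cdot b_{j}
=\int_{\rt}\widehat{a}_{j}\cdot\ol{\widehat{b}_{j}}\,d\xi.
\]
As $|\xi||a\cdot\ol{b}|\leq|\xi\times a||b|+|a||\xi\cdot b|$, the region
$|\xi|>\rho$ contributes at most $c/\rho$, uniformly in $j$. The Fourier
transforms are uniformly bounded and tend to zero pointwise, so for each $\rho$
the contribution of $|\xi|\leq\rho$ tends to zero.
\end{proof}

\begin{cor}[Helmholtz decomposition]\label{cor:helm}
There are a compact operator $K$ on $\sL^{2}(\om)$ and a finite-dimensional
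space $\mathcal{H}\subset\sL^{2}(\om)$ such that
\[
\forall\,E\in\bH_{\gat}(\rot,\om)\qquad
E-K\rot E\in\grad\sH^{1}_{\gat}(\om)+\mathcal{H}.
\]
\end{cor}

\begin{proof}
The closed space $\grad\sH^{1}_{\gat}(\om)$ lies in $N(\rot^{w}_{\gat})$, and
its orthogonal complement is $N(\dive^{w}_{\gan})$. With
$\mathcal{H}:=N(\rot^{w}_{\gat})\cap N(\dive^{w}_{\gan})$ we thus have
\[
N(\rot^{w}_{\gat})=\grad\sH^{1}_{\gat}(\om)\oplus\mathcal{H},\qquad
N(\rot^{w}_{\gat})^{\bot}\subset N(\dive^{w}_{\gan}).
\]
By Lemma \ref{lem:weck}, $\dim\mathcal{H}<\infty$ and (T4) applies to
$\rot^{w}_{\gat}$. Let $K$ be the compact inverse from (T4), extended by zero
on $R(\rot^{w}_{\gat})^{\bot}$.
\end{proof}

\section{Elasticity Complex}

\subsection{Decomposition with a Compact Remainder}

Let $X:=\spn x$. For a symmetric tensor field or distribution $S$ put
\[
M_{1}:=(\Rot S)^{\top},\qquad M_{2}:=S+XM_{1}.
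\]
Lemma \ref{lem:formulas} gives $\tr M_{1}=0$ and
$\Rot(XM_{1})=X\Rot M_{1}-\Rot S$. Therefore
\begin{equation}\label{key}
\Rot M_{1}=\RR S,\qquad\Rot M_{2}=X\RR S,\qquad S=\sym(M_{2}-XM_{1}).
\end{equation}
By the same lemma, all vector fields or distributions $u_{1}$, $u_{2}$ satisfy
\begin{equation}\label{key2}
\sym(\Grad u_{2}-X\Grad u_{1})=\symGrad(u_{2}-Xu_{1}).
\end{equation}

\begin{lem}[decomposition lemma]\label{lem:deco}
There are a compact operator $\mathcal{K}$ on $\sL^{2}_{\Sy}(\om)$ and a
finite-dimensional space $\mathcal{F}\subset\sL^{2}_{\Sy}(\om)$ such that
\[
\forall\,S\in\sH_{\Sy,\gat}(\RR,\om)\qquad
S-\mathcal{K}\RR S\in\symGrad\sH^{1}_{\gat}(\om)+\mathcal{F}.
\]
The space on the right is closed in $\sL^{2}_{\Sy}(\om)$.
\end{lem}

\begin{proof}
Let $K$ from Corollary \ref{cor:helm} act on rows, and define
\[
\mathcal{K}T:=\sym\big(K(XT)-XKT\big),\qquad
\mathcal{F}:=\big\{\sym(H_{2}-XH_{1}):
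H_{1},H_{2}\text{ have rows in }\mathcal{H}\big\}.
\]
Let first $S\in\sC^{\infty}_{\Sy,\gat}(\om)$ and $T:=\RR S$. Then
$M_{1},M_{2}\in\sC^{\infty}_{\gat}(\om)$, and Corollary \ref{cor:helm} with
\eqref{key} yields
\[
M_{1}=KT+\Grad u_{1}+H_{1},\qquad M_{2}=K(XT)+\Grad u_{2}+H_{2},
\]
where $u_{i}\in\sH^{1}_{\gat}(\om)$ and $H_{i}$ has rows in $\mathcal{H}$.
By \eqref{key} and \eqref{key2},
\[
S-\mathcal{K}T=\symGrad(u_{2}-Xu_{1})+\sym(H_{2}-XH_{1})
\in\symGrad\sH^{1}_{\gat}(\om)+\mathcal{F}.
\]
This space is closed, being the sum of a closed and a finite-dimensional one.
Test fields are dense in $\sH_{\Sy,\gat}(\RR,\om)$ by definition, and the
assertion follows.
\end{proof}

The next step is the usual pairing argument, cf.~\cite{PZ,AH}.

\begin{cor}[compact embedding and closed range]\label{cor:cpt}
The embedding
\[
\sH_{\Sy,\gat}(\RR,\om)\cap\eps^{-1}\bH_{\Sy,\gan}(\Div,\om)
\incl\sL^{2}_{\Sy,\eps}(\om)
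\]
is compact, and $R(\RR_{\gat})$ is closed.
\end{cor}

\begin{proof}
Let $(S_{j})$ be a weak null sequence in the space on the left. By Lemma
\ref{lem:deco} and the open mapping theorem,
$S_{j}=\mathcal{K}\RR S_{j}+F_{j}+\symGrad v_{j}$ with $(F_{j})$ bounded in
$\mathcal{F}$ and $(v_{j})$ bounded in $\sH^{1}_{\gat}(\om)$. Hence
\[
\scp{\eps S_{j}}{S_{j}}
=\scp{\eps S_{j}}{\mathcal{K}\RR S_{j}+F_{j}}-\scp{\Div\eps S_{j}}{v_{j}}\to0,
\]
because in both products on the right the first factor tends weakly to zero and
the second stays in a compact subset of $\sL^{2}(\om)$. The range is closed by
(T4) and the case $\eps=\id$, since
$N(\RR_{\gat})^{\bot}\subset R(\symGrad_{\gat})^{\bot}=N(\Div^{w}_{\gan})$.
\end{proof}

This proves \eqref{cpt}. To obtain the complex in the form stated in \cite{PS2},
it remains to identify the adjoints with the strong operators.

\subsection{Weak and Strong Boundary Conditions}

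\begin{lem}[displacements]\label{lem:disp}
Let $v$ be a vector distribution on $G_{t}$ which vanishes outside $\ol{\om}$ and
has $\symGrad v\in\sL^{2}(G_{t})$. Then $v|_{\om}\in\sH^{1}_{\gat}(\om)$.
\end{lem}

\begin{proof}
Applying (T1) on balls in $G_{t}$ and on $\om$ gives $v\in\sH^{1}(G_{t})$.
By \eqref{wedge} and \eqref{halves}, $h:=(\varphi_{\ell}v)\circ\Phi_{\ell}$ lies
in $\sH^{1}(\{y_{2}>0\})$ and vanishes for $y_{1}<0$. For $\delta>0$ put
$h_{\delta}(y):=h(y_{1}-\delta,|y_{2}|,y_{3})$, and choose
$\chi\in\sC^{\infty}_{c}(U_{\ell})$ equal to $1$ on $\supp\varphi_{\ell}$.
The fields $\chi\,(h_{\delta}\circ\Phi_{\ell}^{-1})\in\sH^{1}(\rt)$ have compact
support in $G_{n}$, so by mollification their restrictions belong to
$\sH^{1}_{\gat}(\om)$. They converge to $\varphi_{\ell}v$ in $\sH^{1}(\om)$ as
$\delta\to0$. Now sum over $\ell$.
\end{proof}

The next proof normalises local displacements by a rigid motion, as in the proof
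of \cite[Theorem 3.1]{PS2}, but needs no estimate for them.

\begin{lem}[kernel lemma]\label{lem:ker}
We have
$N(\RR^{w}_{\gat})\subset\symGrad\sH^{1}_{\gat}(\om)+\sC^{\infty}_{\Sy,\gat}(\om)$.
Consequently, $N(\RR^{w}_{\gat})=N(\RR_{\gat})$.
\end{lem}

\begin{proof}
Let $S\in N(\RR^{w}_{\gat})$, so that $\RR\wt{S}=0$ on $G_{t}$. The set
$V_{\ell}:=\Phi_{\ell}(B_{\ell}\cap\{y_{2}>0\})\subset G_{t}$ is simply connected.
By \eqref{key}, (T2), and \eqref{key2}, there is a distribution $v_{\ell}$ with
$\symGrad v_{\ell}=\wt{S}$ on $V_{\ell}$. The set
$V_{\ell}\setminus\ol{\om}=\Phi_{\ell}(B_{\ell}\cap\{y_{1}<0<y_{2}\})$ is connected
or empty, so after subtracting a rigid motion $v_{\ell}$ vanishes there. Thus
$v_{\ell}$ extends by zero to
\[
V_{\ell}\cup(U_{\ell}\setminus\ol{\om})=U_{\ell}\cap G_{t},
\]
and still $\symGrad v_{\ell}=\wt{S}$. The distribution
$v:=\sum_{\ell}\varphi_{\ell}v_{\ell}$ on $G_{t}$ vanishes outside $\ol{\om}$, and
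\[
\symGrad v=\wt{S}+Z,\qquad
Z:=\sum_{\ell}\sym\big(v_{\ell}(\grad\varphi_{\ell})^{\top}\big).
\]

We claim that $Z$ is the zero extension of a field in
$\sC^{\infty}_{\Sy,\gat}(\om)$. Given $p\in\ol{\om}$, let $O=\Phi(B)$ be a wedge
chart centred at $p$. Take it so small that $\sum_{\ell}\varphi_{\ell}=1$ on $O$
and that $O\subset U_{\ell}$ whenever $O$ meets $\supp\varphi_{\ell}$. Fix one
such index $m$. Since $\sum_{\ell}\grad\varphi_{\ell}=0$ on $O$, we have,
summing over these indices only,
\[
Z=\sum_{\ell}\sym\big((v_{\ell}-v_{m})(\grad\varphi_{\ell})^{\top}\big)
\quad\text{on }O\cap G_{t}.
\]
Each $v_{\ell}-v_{m}$ is a rigid motion on every component of $O\cap G_{t}$ and
vanishes outside $\ol{\om}$. As $O\cap\om$ is connected, $Z|_{O\cap\om}$ extends
smoothly to $O$. If $p\in\ol{\gat}$, then for small $B$ the set $O\cap G_{t}$ is
the image of a ball or of a ball slit along a half-plane. It is connected and
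meets $\rt\setminus\ol{\om}$, so $Z=0$ on it. A partition of unity now proves
the claim.

Lemma \ref{lem:disp} gives $v|_{\om}\in\sH^{1}_{\gat}(\om)$, and
$S=\symGrad v-Z$ in $\om$. Both terms belong to $D(\RR_{\gat})$.
\end{proof}

\begin{theo}[weak and strong boundary conditions coincide]\label{theo:ws}
For $\D\in\{\symGrad,\RR,\Div\}$ we have $\D^{w}_{\gat}=\D_{\gat}$.
\end{theo}

\begin{proof}
For $\symGrad$ this follows from \eqref{weak} and Lemma \ref{lem:disp}. Taking
adjoints in $\symGrad^{w}_{\gan}=\symGrad_{\gan}$ gives the result for $\Div$.
For $\RR$ we use Lemma \ref{lem:ker} with $\gan$ in place of $\gat$, and the
closed range from Corollary \ref{cor:cpt}:
\[
R(\RR^{w}_{\gat})\subset N(\RR_{\gan})^{\bot}
=N(\RR^{w}_{\gan})^{\bot}=R(\RR_{\gat}).
\]
So the operators $\RR_{\gat}\subset\RR^{w}_{\gat}$ have the same range. By Lemma
\ref{lem:ker} they have the same kernel, and hence they are equal.
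\end{proof}

\subsection{Compact Embeddings}

\subsubsection{Zero Order}

Corollary \ref{cor:cpt} and Theorem \ref{theo:ws} give:

\begin{theo}[compact embedding]\label{theo:cpt}
For every admissible weight $\eps$ we have the compact embedding
\[
\sH_{\Sy,\gat}(\RR,\om)\cap\eps^{-1}\sH_{\Sy,\gan}(\Div,\om)
\incl\sL^{2}_{\Sy,\eps}(\om).
\]
\end{theo}

Let $\RM_{\Sigma}:=\RM$ if $\Sigma=\emptyset$ and $\RM_{\Sigma}:=\{0\}$ otherwise.
With the inclusion $\A_{-1}$ and the orthogonal projection $\A_{3}$, the long
elasticity complex is
\begin{equation}\label{long}
\RM_{\gat}\xrightarrow{\A_{-1}}\sL^{2}(\om)
\xrightarrow{\A_{0}}\sL^{2}_{\Sy,\eps}(\om)
\xrightarrow{\A_{1}}\sL^{2}_{\Sy,\mu}(\om)
\xrightarrow{\A_{2}}\sL^{2}(\om)
\xrightarrow{\A_{3}}\RM_{\gan},
\end{equation}
where $\A_{0}:=\symGrad_{\gat}$, $\A_{1}:=\mu^{-1}\RR_{\gat}$, and
$\A_{2}:=\Div_{\gat}\mu$.

\begin{theo}[compact elasticity complex]\label{theo:complex}
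The adjoints in \eqref{long} are
\[
\A_{0}^{*}=-\Div_{\gan}\eps,\qquad
\A_{1}^{*}=\eps^{-1}\RR_{\gan},\qquad
\A_{2}^{*}=-\symGrad_{\gan}.
\]
The complex \eqref{long} and its dual are compact, i.e.,
$D(\A_{i})\cap D(\A_{i-1}^{*})$ is compactly embedded in $\sL^{2}(\om)$ for
$i=0,1,2,3$. All ranges are closed and all cohomology groups have finite
dimension.
\end{theo}

\begin{proof}
The adjoints are given by Theorem \ref{theo:ws}. For $i=0$ and $i=3$ the spaces
are $\sH^{1}_{\gat}(\om)$ and $\sH^{1}_{\gan}(\om)$, and Rellich's theorem applies.
The case $i=1$ is Theorem \ref{theo:cpt}. The case $i=2$ is the same theorem with
$\mu$ for $\eps$ and with $\gat$, $\gan$ interchanged. It follows that
$N(\A_{i})\cap N(\A_{i-1}^{*})$ has finite dimension. As
$N(\A_{i})^{\bot}\subset N(\A_{i-1}^{*})$, (T4) shows that $R(\A_{i})$ is closed,
and then so is $R(\A_{i}^{*})$.
\end{proof}

\subsubsection{Higher Order}

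For $k\geq1$ and $m\in\{k-1,k\}$ let
\begin{align*}
\sH^{k,m}_{\Sy,\gat}(\RR,\om)
&:=\big\{S\in\sH^{k}_{\gat}(\om)\cap\sH_{\Sy,\gat}(\RR,\om):
\RR S\in\sH^{m}_{\gat}(\om)\big\},\\
\sH^{k}_{\Sy,\gan}(\Div,\om)
&:=\big\{S\in\sH^{k}_{\gan}(\om)\cap\sH_{\Sy,\gan}(\Div,\om):
\Div S\in\sH^{k}_{\gan}(\om)\big\},
\end{align*}
with their natural norms. For these spaces Lemma \ref{lem:weck} applies directly.

\begin{theo}[higher order compact embeddings]\label{theo:high}
For $k\geq1$ and $m\in\{k-1,k\}$ we have the compact embedding
\[
\sH^{k,m}_{\Sy,\gat}(\RR,\om)\cap\sH^{k}_{\Sy,\gan}(\Div,\om)
\incl\sH^{k}_{\Sy,\ga}(\om).
\]
\end{theo}

\begin{proof}
Let $S$ belong to the space on the left. Its derivatives of order less than $k$
have zero trace on $\gat\cup\gan$, hence almost everywhere on $\ga$. Thus
$\wt{S}\in\sH^{k}(\rt)$ and $S\in\sH^{k}_{\Sy,\ga}(\om)$. Let $|\alpha|<k$ and
$M:=(\Rot\partial^{\alpha}S)^{\top}$. Plancherel's theorem gives
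\begin{equation}\label{gaffney}
\sum_{i=1}^{3}|\partial_{i}\partial^{\alpha}S|_{\sL^{2}(\om)}^{2}
=|M|_{\sL^{2}(\om)}^{2}+|\partial^{\alpha}\Div S|_{\sL^{2}(\om)}^{2}.
\end{equation}
By \eqref{weak} and Lemma \ref{lem:formulas},
\[
\Rot\wt{M}=\partial^{\alpha}\wt{\RR S}\quad\text{on }G_{t},\qquad
\Div\wt{M}=\partial^{\alpha}\rot\wt{\Div S}\quad\text{on }G_{n}.
\]
Extension by zero maps $\sH^{k-1}_{\gat}(\om)$ isometrically into
$\sH^{k-1}(G_{t})$ and $\sH^{k}_{\gan}(\om)$ into $\sH^{k}(G_{n})$, as is clear for
test fields. So the rows of $M$ belong to
$\bH_{\gat}(\rot,\om)\cap\bH_{\gan}(\dive,\om)$ and depend continuously on $S$.
Along a weak null sequence, the right-hand side of \eqref{gaffney} therefore tends
to zero, by Lemma \ref{lem:weck} and Rellich's theorem. So does
$|S|_{\sL^{2}(\om)}$, again by Rellich's theorem, and hence so does
$|S|_{\sH^{k}(\om)}$.
\end{proof}

\appendix

\section{Elementary Formulas}

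\begin{lem}\label{lem:formulas}
Let $X=\spn x$. For a vector field $u$, a tensor field $M$, and a symmetric
tensor field $S$, smooth or distributional,
\begin{itemize}
\item[\bf(i)]
$\tr\Rot S=0$ and $\Div\big((\Rot S)^{\top}\big)=\rot\Div S$,
\item[\bf(ii)]
$\Rot(XM)=X\Rot M+(\tr M)\id-M^{\top}$,
\item[\bf(iii)]
$\symGrad(Xu)=\sym(X\Grad u)$.
\end{itemize}
\end{lem}

\begin{proof}
With the Levi-Civita symbol $\epsilon_{jkl}$ and the summation convention,
$(\Rot M)_{ij}=\epsilon_{jkl}\partial_{k}M_{il}$. The symmetry of $S$ gives
$\epsilon_{ikl}\partial_{k}S_{il}=0$ and
$\partial_{i}(\Rot S)_{ij}=\epsilon_{jkl}\partial_{k}(\Div S)_{l}$, which is (i).
Since $(XM)_{il}=\epsilon_{ipq}x_{p}M_{ql}$,
\[
\big(\Rot(XM)-X\Rot M\big)_{ij}
=\epsilon_{jkl}\epsilon_{ikq}M_{ql}=\delta_{ij}\tr M-M_{ji},
\]
which is (ii). Finally, $\Grad(x\times u)=X\Grad u-\spn u$, and $\spn u$ is skew.
\end{proof}

\end{document}
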